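\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\dmr}{\mathfrak{dmr}}
\newcommand{\ad}{\operatorname{ad}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Double shuffle relations and Kummer twists]
{The completeness problem for double shuffle relations via Kummer twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, modulo products, the regularized double shuffle
relations give all motivic relations among multiple zeta values
with an entry larger than three quarters of the weight, in every
weight and depth.  We also prove that they give all motivic
relations among all multiple zeta values if and only if their
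solution space has the conjectured exponential growth rate.
The proofs study the degree of the Hodge defect in the parameter
of a Kummer twist.
\end{abstract}

\maketitle

\section*{Introduction}

Ihara, Kaneko and Zagier \cite{IKZ} conjectured that every relation
among multiple zeta values follows from the regularized double
shuffle relations.  Apart from questions of transcendence, this
says that Racinet's Lie algebra $\dmr$ \cite{Racinet} equals the
motivic Lie algebra $\g$.  The Grothendieck--Teichm\"uller Lie
algebra $\grt$ lies between them \cite{FurushoDS}, and $\g=\grt$
is now a theorem \cite{Brown,OpenAI,Willwacher,Hirose}.  It remains
to decide whether double shuffle implies the pentagon equation.
This is known in weights at most $29$ \cite{NaefWillwacher}.
The depth-graded form of the conjecture is known in depths at most
three \cite{Goncharov,BrownDepth}.

We do not prove the whole conjecture.  We prove it, modulo
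products, for an exponentially large family of indices of unbounded
depth, and we reduce the whole conjecture to an estimate of
exponential growth.

The starting point is Markarian's derivation of the double shuffle
relations from the behavior of the Hodge defect under convolution
\cite{Markarian}.  After a twist by a Kummer variation with residue
$s$, the linearized defect of a given weight is a polynomial in $s$.
We study its degree and its leading coefficient.  All the
arguments are algebraic.

Theorem~\ref{thm:complete} concerns the values
$\zeta(k_1,\dots,k_r)$ of weight $n$ with some $k_i>3n/4$.
Modulo products, every motivic relation among them follows from
double shuffle.  We find the exact dimension of their motivic span
modulo products, which is of order $2^{n/4}/n$.  In comparison,
a bound on the depth leaves only polynomially many indices.

For a solution of the pentagon equation, we show that twisting any
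subset of the variables gives no larger degree than twisting one
variable (Theorem~\ref{thm:degree}).  It follows that multiple zeta
values are generated, without increase of depth, by those with
$k_1-1\ge\sum_{i\ge2}(k_i-1)$ (Theorem~\ref{thm:generators}).

These results are combined in Theorem~\ref{thm:gap}.  Let
$\rho=1.3247\ldots$ be the real root of $\rho^3=\rho+1$, so that
$\dim\g_n\sim\rho^n/n$.  We prove that either $\dmr=\g$ in every
weight, or
\[
\limsup_{n\to\infty}\,(\dim\dmr_n)^{1/n}>\rho .
\]
Thus Zagier's dimension bound for formal multiple zeta values, if
known only up to a factor $e^{o(n)}$, already implies that double
shuffle gives every motivic relation, including duality.

Section~1 fixes notation and describes leading coefficients.
Section~2 constructs motivic elements with a prescribed leading
coefficient and treats indices with a large entry.  Section~3
extracts the equality of degrees from the pentagon equation.
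Section~4 proves the growth criterion.

\section{Solutions of the double shuffle equations}

\subsection{Three Lie algebras}
\label{subsec:algebras}

All coefficients are rational.  We write $x,y$ for the letters
$e_0,e_1$ of \cite{Markarian}.  The weight of a word is its length,
and its depth is its degree in $y$.  The transport algebra
$W=\Q\oplus\Q\langle x,y\rangle y$ is free on the elements
$y_k=-x^{k-1}y$, $k\ge1$.  Its harmonic coproduct is
$\Delta_*y_k=\sum_{i+j=k}y_i\otimes y_j$, where $y_0=1$.
Let $\psi_Y$ be the sum of the terms of $\psi$ ending in $y$.

For $n\ge3$, the space $\dmr_n$ consists of the Lie polynomials
$\psi$ of weight $n$ for which
\[
\psi_Y+\frac{(-1)^{n-1}}{n}(\psi_Y\mid y_n)\,y_1^n
\]
is primitive for $\Delta_*$.  It is dual to the space of formal
multiple zeta values of weight $n$ modulo products, with
$\zeta(k_1,\dots,k_r)$ acting as the coefficient of
$y_{k_1}\cdots y_{k_r}$.  Convergent indices have $k_1\ge2$.
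The subspace $\g_n$ is dual in the same way to motivic multiple
zeta values modulo products.  The Ihara bracket is
\[
\{\psi,\varphi\}=d_\psi\varphi-d_\varphi\psi+[\psi,\varphi],
\]
where $d_\psi$ is the derivation with $d_\psi x=0$ and
$d_\psi y=[y,\psi]$.  We use the following known results.

\begin{enumerate}
\item[(a)] The spaces $\g\subset\grt\subset\dmr$ are graded Lie
algebras \cite{Drinfeld,Racinet,FurushoDS,BrownDepth}.  An element
of $\dmr$ of even weight has no terms of depth one \cite{Racinet}.
\item[(b)] The Lie algebra $\g$ is free on elements $\sigma_{2j+1}$,
$j\ge1$, congruent to $\ad_x^{2j}y$ modulo depth at least two
\cite{Brown}.  In particular, $\dim\g_n\sim\rho^n/n$.
\item[(c)] A Lie polynomial of weight at least three belongs to
$\grt$ if and only if it satisfies the pentagon equation
\eqref{eq:pentagon} \cite{FurushoPentagon}.
\item[(d)] Every $\psi\in\dmr$ satisfies
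$[x,\psi(x,y)]=[x+y,\psi(-x-y,y)]$ \cite{EnriquezFurusho,Ren}.
\item[(e)] One has $\g=\grt$ \cite{OpenAI,Willwacher,Hirose}.
\end{enumerate}
Statements (d) and (e) are used only in Section~4.

\subsection{Kummer twists and degrees}

As in \cite{IKZ,BrownDepth}, we encode the part of depth $r$ of
$\psi$ by a polynomial $\psi^{(r)}(x_0,\dots,x_r)$, using the rule
\begin{equation}
x^{a_0}yx^{a_1}\cdots yx^{a_r}\longmapsto
x_0^{a_0}x_1^{a_1}\cdots x_r^{a_r}.
\label{eq:encoding}
\end{equation}
If $\psi$ is a Lie polynomial of weight $n\ge2$, then $\psi^{(r)}$
is homogeneous of degree $n-r$, is invariant under simultaneous
translation of the variables, and satisfies
\begin{equation}
\psi^{(r)}(x_r,\dots,x_0)=(-1)^{n-1}\psi^{(r)}(x_0,\dots,x_r).
\label{eq:reversal}
\end{equation}

By \cite[Theorem~1]{Markarian}, the Hodge defect is the series
$A_Y$ attached to the associator $A$, up to signs and a monodromy
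factor.  A Kummer twist shifts the residue $x$.  The linearized
twisted defect is therefore $\psi_Y(x-s,y)$, which is encoded by
the polynomials $\psi^{(r)}(x_0,\dots,x_{r-1},s)$.  We shall also
shift several variables at once.

A \emph{pattern} is a vector $\varepsilon\in\{0,1\}^{r+1}$.  For a
polynomial $h$ in $\mathbf x=(x_0,\dots,x_r)$, put
\[
a(h)=\max_i\deg_{x_i}h,\qquad
D(h)=\max_\varepsilon\deg_s h(\mathbf x+s\varepsilon).
\]
Put $a(\psi)=\max_r a(\psi^{(r)})$ and
$D(\psi)=\max_rD(\psi^{(r)})$.  Thus $a(\psi)$ is the length of the
longest run of letters $x$ in $\psi$.  For nonzero $\psi\in\dmr$
one has $1\le a(\psi)\le D(\psi)$.

For polynomials $h,k$ of depths $r,q$, the Ihara bracket is
$h\circ k-k\circ h$, where
\begin{equation}
\begin{split}
h\circ k={}&\sum_{j=0}^{q}h(x_j,\dots,x_{j+r})\,
 k(x_0,\dots,x_{j-1},x_{j+r},\dots,x_{r+q})\\
&-\sum_{j=0}^{q-1}h(x_j,\dots,x_{j+r})\,
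 k(x_0,\dots,x_j,x_{j+r+1},\dots,x_{r+q}).
\end{split}
\label{eq:circ}
\end{equation}
Indeed, this polynomial encodes $d_hk+hk$.  In every term the two
factors share exactly one variable.  For $h=(x_0-x_1)^{2j}$ and $k$
of depth $r-1$, the formula becomes
\begin{equation}
\{h,k\}=\sum_{i\in\mathbb Z/(r+1)}
\bigl((x_i-x_{i+1})^{2j}-(x_{i-1}-x_i)^{2j}\bigr)\,
k(x_0,\dots,\widehat{x_i},\dots,x_r).
\label{eq:depth-one}
\end{equation}

\subsection{Leading coefficients}

A polynomial is \emph{alternal} in a list of variables if its sum
over the shuffles of a proper nonempty initial segment of the list
with the complementary segment always vanishes.  Let $\mathfrak l$
be the free Lie algebra on letters $z_b$, $b\ge0$, with $z_b$ of
weight $b+1$.  We identify $z_{b_1}\cdots z_{b_r}$ with
$x_1^{b_1}\cdots x_r^{b_r}$.  Then the alternal polynomials of
degree $b$ in $x_1,\dots,x_r$ form a homogeneous component
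$\mathfrak l_{r,b}$ of $\mathfrak l$, of weight $r+b$.  Let
$T_{r,b}\subset\mathfrak l_{r,b}$ be its translation-invariant part.
For the standard facts on free Lie algebras we refer to
\cite{Reutenauer}.

The next lemma is a filtered form of the dihedral symmetry and
the parity theorem of \cite{Goncharov,IKZ}.

\begin{lemma}
\label{lem:leading}
Let $K\ge1$, and let $I$ be either the space of polynomials with
$a(h)<K$ or the space of polynomials with $D(h)<K$.  Let
$\psi\in\dmr_n$, and suppose that $\psi^{(q)}\in I$ for all $q<r$.
Then, modulo $I$, the polynomial $\psi^{(r)}$ is alternal in
$x_1,\dots,x_r$, is invariant under cyclic permutations of
$x_0,\dots,x_r$, and vanishes if $n-r$ is odd.
\end{lemma}

\begin{proof}
For $r=1$, the polynomial is a multiple of $(x_0-x_1)^{n-1}$, and
the assertion follows from (a).  Let $r\ge2$.

The space $I$ contains the constants and is stable under
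permutations of the variables.  It is also stable under divided
differences
$h\mapsto(h(\dots,u,\dots)-h(\dots,v,\dots))/(u-v)$.
In a harmonic product, merging two entries corresponds to a divided
difference of the generating polynomial.  Hence each shuffle sum of
$\psi^{(r)}(x_0,\dots,x_{r-1},0)$ is a combination of a constant and
iterated divided differences of the $\psi^{(q)}$ with $q<r$.
Translation restores the variable $x_r$.  So the class $h$ of
$\psi^{(r)}$ is alternal in $x_0,\dots,x_{r-1}$.  By
\eqref{eq:reversal}, it is also alternal in $x_1,\dots,x_r$.

Reversing a list of $r$ alternal variables multiplies $h$ by
$(-1)^{r-1}$.  Together with \eqref{eq:reversal}, this shows that
the cyclic shift multiplies $h$ by $\eta=(-1)^{n-r}$.  Put
\[
h_j=h(x_0,x_2,\dots,x_j,x_1,x_{j+1},\dots,x_r),\qquad1\le j\le r,
\]
so that $h_1=h$.  Shuffling $x_1$ into $x_2,\dots,x_r$ gives
$h_1+\dots+h_r=0$.  Shuffling $x_1$ into $x_3,\dots,x_r,x_0$, with
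$x_2$ in the first place, gives $\eta(h_2+\dots+h_r)+\eta^2h_1=0$.
Therefore $(1-\eta)h=0$.
\end{proof}

\begin{definition}
Let $\psi\in\dmr_n$ be nonzero, let $a=a(\psi)$, and let $r$ be the
least depth with $a(\psi^{(r)})=a$.  The coefficient of $x_0^a$ in
$\psi^{(r)}$ is called the \emph{tail} of $\psi$.
\end{definition}

By Lemma~\ref{lem:leading}, the tail is a nonzero element of
$T_{r,n-r-a}$.  It is translation-invariant because it is the
leading coefficient of a translation-invariant polynomial.

\section{Indices with a large entry}

\subsection{Motivic elements with a given leading coefficient}

\begin{prop}
\label{prop:lift}
Let $r\ge1$, $n\ge3$, $n\equiv r\pmod2$ and $r+b-1<n/4$.  For every
$\xi\in T_{r,b}$ there is $\varphi\in\g_n$ with no terms of depth
less than $r$ such that
\[
\varphi^{(r)}=x_0^{\,n-r-b}\,\xi(x_1,\dots,x_r)
+\text{terms of lower degree in }x_0 .
\]
\end{prop}

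\begin{proof}
For $r=1$ the polynomial $\xi$ is constant, and we take a multiple
of $\sigma_n$.  Let $r\ge2$.  To a monomial
$F=u_1^{2j_1}\cdots u_r^{2j_r}$ of degree $n-r$ with all $j_i\ge1$,
attach the element
\[
\varphi_F=\{\sigma_{2j_1+1},\{\dots,
\{\sigma_{2j_{r-1}+1},\sigma_{2j_r+1}\}\dots\}\}\in\g_n,
\]
and extend this by linearity.  It has no terms of depth less than
$r$.  By \eqref{eq:depth-one}, $\varphi_F^{(r)}$ is a signed sum of
values $F(u_1,\dots,u_r)$ obtained as follows.  Place
$x_0,\dots,x_r$ on a circle and delete $r-1$ of them in turn.  Take
for $u_i$ the difference between the $i$th deleted variable and one
of its two current neighbors, and for $u_r$ the difference of the
two remaining variables.

Fix integers $b_i\ge0$ with $b_1+\dots+b_{r-1}=b$, and let $c_i$
be the even number among $b_i+1$ and $b_i+2$.  We take
\[
F=u_r^{M}\prod_{i<r}u_i^{c_i}(u_i^2-u_r^2)^{b_i},\qquad
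M=n-r-\sum_{i<r}(c_i+2b_i).
\]
The exponent $M$ is even.  Since $n>4b+4r-4$ and $r\ge2$,
\[
M\ge n-3r+2-3b>b .
\]

Set $x_0=1$ and expand at $x_1=\dots=x_r=0$.  Call $u_i$
\emph{long} if it involves $x_0$, and \emph{short} otherwise.  A
term with $u_r$ short vanishes to order at least $M>b$.  Suppose
that $u_r=\pm(1-x_q)$.  If $u_i$ is short, the $i$th factor of $F$
vanishes to order $c_i>b_i$.  If $u_i=\pm(1-x_p)$, that factor has
lowest term $(-2)^{b_i}(x_p-x_q)^{b_i}$.  So $\varphi_F^{(r)}$
vanishes to order at least $b$, and only terms with all $u_i$ long
contribute in order $b$.

In such a term $x_0$ is never deleted.  At each step one deletes
either the first of the other remaining variables, with sign $-$,
or the last, with sign $+$.  The part of order $b$ is therefore
\[
(-1)^{r-1}(-2)^b\,\theta\Bigl(\prod_{i<r}(x_i-x_r)^{b_i}\Bigr),
\]
where $\theta$ is the Dynkin operator
$z_{d_1}\cdots z_{d_r}\mapsto[z_{d_1},[\dots,[z_{d_{r-1}},z_{d_r}]\dots]]$.
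By homogeneity, this is the coefficient of $x_0^{n-r-b}$, and no
higher power of $x_0$ occurs.  The products $\prod(x_i-x_r)^{b_i}$
span the translation-invariant polynomials of degree $b$.  Since
$\theta(\xi)=r\xi$, a linear combination of the $\varphi_F$ has the
required property.
\end{proof}

\subsection{Completeness}

\begin{theorem}[Completeness for a large entry]
\label{thm:complete}
Let $n\ge3$.  For every $\psi\in\dmr_n$ there is $\varphi\in\g_n$
with $a(\psi-\varphi)<\lfloor3n/4\rfloor$.

Consequently, modulo products, every motivic relation among the
multiple zeta values of weight $n$ with an entry larger than $3n/4$
follows from the regularized double shuffle relations.  The
dimension of their motivic span modulo products is the number of
Lyndon words in $x,y$ of length $\lceil n/4\rceil$ whose depth is
positive and congruent to $n$ modulo $2$.
\end{theorem}

\begin{proof}
Put $K=\lfloor3n/4\rfloor$ and $q=n-K=\lceil n/4\rceil$.  Suppose
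that $a(\psi)\ge K$, and let $r$ be the least depth with
$a(\psi^{(r)})\ge K$.  By Lemma~\ref{lem:leading}, $n-r$ is even,
the degree of $\psi^{(r)}$ in $x_0$ is at least $K$, and its leading
coefficient in $x_0$ belongs to some $T_{r,b}$ with $r+b\le q$.
Since $q-1<n/4$, Proposition~\ref{prop:lift} applies.  Subtracting
the element it provides lowers the degree of $\psi^{(r)}$ in $x_0$
and does not change the lower depths.  After finitely many such
steps we have $a(\psi)<K$.

An index has an entry larger than $3n/4$ exactly when its word
contains $x^K$.  By the first assertion, a combination of the
coefficients of such words which vanishes on $\g_n$ vanishes on
$\dmr_n$.  This is the second assertion.

If the coefficients of $\psi$ vanish on all such indices, then each
$\psi^{(r)}(x_0,\dots,x_{r-1},0)$ has degree less than $K$ in
$x_0$.  Translation invariance and Lemma~\ref{lem:leading} give
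$a(\psi)<K$.  The dimension in question is thus the codimension of
the subspace $a(\psi)<K$.  By the reduction above and
Proposition~\ref{prop:lift}, it equals
\[
\sum_{r\equiv n\ (2)}\ \sum_{b\le q-r}\dim T_{r,b}
=\sum_{r\equiv n\ (2)}\dim\mathfrak l_{r,q-r}.
\]
Here we used
$\mathfrak l_{r,B}=\bigoplus_{b\le B}(x_1+\dots+x_r)^{B-b}T_{r,b}$.
By Lazard elimination, $\dim\mathfrak l_{r,q-r}$ is the number of
Lyndon words of length $q$ and depth $r$.
\end{proof}

\section{The pentagon equation and degrees}

\subsection{The pentagon on a fiber}

In the Drinfeld--Kohno Lie algebra $\mathfrak t_4$, the pentagon
equation is
\begin{equation}
\begin{split}
&\psi(t_{12},t_{23}+t_{24})+\psi(t_{13}+t_{23},t_{34})\\
&\qquad=\psi(t_{23},t_{34})+\psi(t_{12}+t_{13},t_{24}+t_{34})
+\psi(t_{12},t_{23}).
\end{split}
\label{eq:pentagon}
\end{equation}
The kernel $\mathfrak f$ of the map $\mathfrak t_4\to\mathfrak t_3$
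forgetting the fourth strand is free on
\[
e=t_{24},\qquad f=t_{34},\qquad x=-t_{14}-t_{24}-t_{34}.
\]
The elements $t_{12}$ and $t_{23}$ act on it by derivations $X$ and
$Y$.  Both kill $x$, and
\[
Xe=[x+f,e],\qquad Xf=0,\qquad Ye=[e,f],\qquad Yf=[f,e].
\]
For a Lie polynomial $\psi$ of weight at least three, put
\begin{equation}
\mathcal P(\psi)=\psi(X,Y)f+
[f,\ \psi(x,f)-\psi(x,e+f)-\psi(-e-f,f)].
\label{eq:P}
\end{equation}

\begin{lemma}
\label{lem:fiber}
The pentagon equation is equivalent to $\mathcal P(\psi)=0$.
\end{lemma}

\begin{proof}
The value of $\psi$ is unchanged if one adds to its first argument
an element commuting with both arguments.  The second, third and
fourth terms of \eqref{eq:pentagon} are therefore $\psi(x,f)$,
$\psi(-e-f,f)$ and $\psi(x,e+f)$.  The first term commutes with $f$.
So $\mathcal P(\psi)=[\beta,f]$, where $\beta\in\mathfrak f$ is the
right side of \eqref{eq:pentagon} minus the left side.  The
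centralizer of $f$ in $\mathfrak f$ is $\Q f$.
\end{proof}

We call $e,f$ the two colors.  As in \eqref{eq:encoding}, an element
$G\in\Q\langle x,e,f\rangle$ gives a polynomial $G_c(x_0,\dots,x_m)$
for every word $c=c_1\cdots c_m$ in the colors.  Put
\[
P_c=\sum_{c_i=e}(x_{i-1}-x_i).
\]
A \emph{contraction} of $c$ replaces two adjacent letters of
different colors by one letter of either color, and deletes the
variable between them.  A \emph{history} of a word of length $r+1$
is a sequence of $r$ contractions ending at the word $f$.  Let
$P_0,\dots,P_r$ be the linear forms of its successive words.  The
coefficient of $x_0$ in $P_j$ is $1$ if the $j$th word begins with
$e$, and is $0$ otherwise.  These coefficients form the
\emph{pattern of the history}.

\begin{lemma}
\label{lem:histories}
For a word $c$ of length $r+1$,
\begin{equation}
(\psi(X,Y)f)_c=\sum_{H}\bigl(\pm\psi^{(r)}+R_H\bigr)(P_0,\dots,P_r).
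\label{eq:histories}
\end{equation}
Here $H$ runs over the histories of $c$, and $R_H$ is a combination
of iterated divided differences of the $\psi^{(q)}$ with $q<r$.
In particular, $\deg_{x_0}\mathcal P(\psi)_c\le D(\psi)$.
\end{lemma}

\begin{proof}
Write $X=X_0+X_1$, where $X_0e=[x,e]$, $X_1e=[f,e]$, and both
derivations kill $x$ and $f$.  The operator $X_0$ multiplies $G_c$
by $P_c$.  The polynomial $(YG)_c$ is a signed sum of the $G_{c'}$
over all contractions $c'$ of $c$.  The polynomial $(X_1G)_c$ is a
signed sum over those whose new letter is $e$.  Thus
$\psi(X_0,Y)f$ gives the terms $\pm\psi^{(r)}$.

In $(X_0+X_1)^a$, the terms with $j$ factors $X_1$ give the
complete symmetric polynomial of degree $a-j$ in $j+1$ consecutive
forms $P_i$.  This is the $j$th divided difference of the $a$th
power, and these terms give $R_H$.  The last assertion follows
because divided differences do not increase $D$, and the bracket in
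\eqref{eq:P} has degree at most $a(\psi)$ in $x_0$.
\end{proof}

\subsection{Equality of degrees}

\begin{theorem}
\label{thm:degree}
Let $\psi\in\grt_n$.  Suppose that $D=D(\psi^{(r)})$ is positive and
exceeds $D(\psi^{(q)})$ for all $q<r$.  Then
$\deg_{x_0}\psi^{(r)}=D$.  In particular, $D(\psi)=a(\psi)$.
\end{theorem}

\begin{proof}
Let $h_\varepsilon$ be the coefficient of $s^D$ in
$\psi^{(r)}(\mathbf x+s\varepsilon)$.  It is translation-invariant.
Call $\varepsilon$ \emph{active} if $h_\varepsilon\ne0$.  Constant
patterns are not active.  By Lemma~\ref{lem:leading}, the set of
active patterns is stable under rotation.

Among the active patterns, consider those with the least number of
cyclic blocks of ones.  By rotation, some of them end in $1,0$.
Choose such a pattern $\varepsilon$ whose sequence of block lengths
$l_1,\dots,l_p$, read from the left, is lexicographically largest.
Here $l_p=1$.  Let $c$ be the word obtained from $\varepsilon$ by
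writing $e$ for $1$ and $f$ for $0$.  We claim that exactly one
history of $c$ has an active pattern.

A contraction shortens one of two adjacent blocks of the word.  So
the number of blocks never increases, and it drops whenever the
first letter changes color.  The pattern of a history therefore has
at most $p$ blocks.  Its first and last entries are those of
$\varepsilon$.  If it has fewer than $p$ blocks, it has fewer cyclic
blocks of ones and is not active.

Suppose that it has $p$ blocks, of lengths $L_1,\dots,L_p$.  Then
the blocks of $c$ disappear one at a time, from the left.  The $i$th
change of color occurs when the first $i$ blocks have been used up.
Hence
\[
L_1+\dots+L_i\ge l_1+\dots+l_i\qquad(i<p).
\]
In particular $L_p=1$, so the pattern ends in $1,0$.  By the choice
of $\varepsilon$, it is active only if all these inequalities are
equalities.  This happens for exactly one history, the one in which
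every contraction shortens the first block.  Its pattern is
$\varepsilon$, and the claim follows.

For this history $P_r=0$.  The difference $P_j-P_{j+1}$ involves
the variable deleted at that step, which is not $x_0$ and does not
occur later.  So $P_0,\dots,P_{r-1}$ are linearly independent on
$x_0=0$.  The terms $R_H$ have degree less than $D$ in $x_0$.  The
coefficient of $x_0^D$ in \eqref{eq:histories} is therefore
\[
\pm h_\varepsilon(P_0,\dots,P_{r-1},0)\big|_{x_0=0}\ne0 .
\]
Since $\mathcal P(\psi)=0$, the $c$-component of the bracket in
\eqref{eq:P} also has degree $D$ in $x_0$.  That degree is at most
$\deg_{x_0}\psi^{(r)}$.
\end{proof}

\subsection{Generators}

\begin{theorem}
\label{thm:generators}
Modulo products, every motivic multiple zeta value of weight
$n\ge3$ and depth at most $R$ is a linear combination of values
$\zeta(k_1,\dots,k_r)$ of weight $n$ with $r\le R$ and
\[
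k_1-1\ge(k_2-1)+\dots+(k_r-1).
\]
The same holds for real multiple zeta values.
\end{theorem}

\begin{proof}
Let $\psi\in\g_n$ be nonzero, and let $r$ be its lowest depth.  By
duality of vector spaces and translation invariance, it suffices to
show that $h=\psi^{(r)}$ has degree at least $N/2$ in $x_0$, where
$N=n-r$.  This is clear for $r=1$.  For $r\ge2$,
Theorem~\ref{thm:degree} reduces it to $D(h)\ge N/2$.

Since $h$ is homogeneous, it vanishes to order at least $N-D(h)$ at
every pattern.  So the nonzero polynomial
$p=h(x_0,\dots,x_{r-2},1,0)$ vanishes to that order at every vertex
of the cube $\{0,1\}^{r-1}$.  We apply the standard multiplicity
estimate on a grid; compare \cite{BallSerra}.  Write
\[
p=\sum_{\mathbf j}p_{\mathbf j}\prod_i(x_i^2-x_i)^{j_i},
\]
where each $p_{\mathbf j}$ has degree at most one in every variable.
Choose $\mathbf j$ with $p_{\mathbf j}\ne0$ and $|\mathbf j|$
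minimal.  At a vertex where $p_{\mathbf j}$ does not vanish, $p$ has
order exactly $|\mathbf j|$.  Hence
$N\ge\deg p\ge2|\mathbf j|\ge2(N-D(h))$, as required.
The last assertion follows by taking periods.
\end{proof}

\section{The growth criterion}

\subsection{Brackets with zeta elements}

We first show that any failure of the pentagon equation in $\dmr$
produces an element violating Theorem~\ref{thm:degree}.  For this we
extend $\mathcal P(\psi)$ to a derivation.  The construction is a
form of the coface maps of Alekseev and Torossian \cite{AT}.

For $\psi\in\dmr$, put $\tilde\psi(x,y)=\psi(x,y)-\psi(-x-y,y)$.
By (d),
\begin{equation}
d_\psi(x+y)=[x+y,\tilde\psi].
\label{eq:special}
\end{equation}
Define derivations $\lambda_\psi,\mu_\psi$ of $\mathfrak f$, both
killing $x$, by
\begin{align*}
\lambda_\psi f&=[f,\psi(x,f)],&
\lambda_\psi e&=[e,\ \tilde\psi(x,f)+\psi(x+f,e)],\\
\mu_\psi(e+f)&=[e+f,\psi(x,e+f)],&
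\mu_\psi f&=[f,\ \psi(x,e+f)+\psi(-e-f,f)].
\end{align*}
Put $\mathcal A_\psi=\lambda_\psi-\mu_\psi+\psi(X,Y)$, so that
$\mathcal A_\psi f=\mathcal P(\psi)$.  The image of
$\mathcal A_\psi$ lies in the ideal generated by $f$, since modulo
this ideal $\lambda_\psi=\mu_\psi$ and $Y=0$.

\begin{lemma}
\label{lem:law}
For $\sigma\in\grt$ and $\psi\in\dmr$, one has $\mathcal A_\sigma=0$
and
\begin{equation}
\mathcal A_{\{\sigma,\psi\}}=[\mu_\sigma,\mathcal A_\psi]
+\frac{d}{dt}\Big|_{t=0}\sigma\bigl(X,\,Y+t[\mathcal A_\psi,Y]\bigr).
\label{eq:law}
\end{equation}
\end{lemma}

\begin{proof}
The derivation $\lambda_\psi$ acts as $d_\psi$ on the subalgebra
generated by $x,f$.  By \eqref{eq:special}, it acts as
$d_\psi-\ad\tilde\psi(x,f)$ on the subalgebra generated by $x+f,e$.
Likewise, $\mu_\psi$ acts as $d_\psi$ on the pair $x,e+f$ and as
$d_\psi-\ad\psi(x,e+f)$ on the pair $-e-f,f$.  Applying
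$[d_\psi,d_\varphi]=d_{\{\psi,\varphi\}}$ to $x+y$ gives
\[
\widetilde{\{\psi,\varphi\}}
=d_\psi\tilde\varphi-d_\varphi\tilde\psi+[\tilde\psi,\tilde\varphi].
\]
It follows that $\lambda$ and $\mu$ are Lie homomorphisms.  The
derivation $X$ kills $x,f$ and is $\ad(x+f)$ on $x+f,e$.  The
derivation $Y$ kills $x,e+f$ and is $-\ad(e+f)$ on $e,f$.  Hence
$[\lambda_\psi,X]=0$ and $[\mu_\psi,Y]=0$.

Put $\omega=x+e+f$.  By (d) and \eqref{eq:special}, each of
$\lambda_\sigma,\mu_\sigma,X,Y$ sends $e$ into $[e,\mathfrak f]$ and
$\omega$ into $[\omega,\mathfrak f]$.  Since $\mathcal A_\sigma$
kills $x$ and $f$, we get $\mathcal A_\sigma e=[e,u]=[\omega,v]$ for
some $u,v\in\mathfrak f$.  Write this as
$eu-\omega v=ue-v\omega$ in the free generators $e,f,\omega$.  If
$u$ or $v$ had a word containing $f$, those with the longest initial
segment free of $f$ would give terms on the left which cannot
cancel.  So $\mathcal A_\sigma e$ involves only $e$ and $\omega$.
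It lies in the ideal generated by $f$, and therefore vanishes.

We now have $[\lambda_\psi,Y]=[Y,\psi(X,Y)]+[\mathcal A_\psi,Y]$.
Thus $[\lambda_\psi,\sigma(X,Y)]$ is the sum of
$(d_\psi\sigma)(X,Y)$ and the derivative in \eqref{eq:law}, while
$[\lambda_\sigma,\psi(X,Y)]=(d_\sigma\psi)(X,Y)$.  Substitution in
\[
[\mu_\sigma,\mu_\psi]
=[\lambda_\sigma+\sigma(X,Y),\ \lambda_\psi+\psi(X,Y)]
-[\mu_\sigma,\mathcal A_\psi]
\]
gives \eqref{eq:law}.
\end{proof}

\begin{prop}
\label{prop:witness}
If $\dmr\ne\grt$, there is a homogeneous $\chi\in\dmr$ with
$D(\chi)>a(\chi)$.
\end{prop}

\begin{proof}
By (c), there is a homogeneous $\psi\in\dmr$ with
$\mathcal P(\psi)\ne0$.  Let $\alpha$ be the lowest component of
$\mathcal A_\psi$ with respect to the number of colored letters.
It sends $e$ and $f$ to elements with $m\ge2$ colored letters.
Take $\sigma=\sigma_{M+1}$ with $M$ even.  Put $S=\ad_x^M(e+f)$, and
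let $\mu_0$ be the derivation with $\mu_0x=0$, $\mu_0e=[e,S]$ and
$\mu_0f=[f,S]$.  By \eqref{eq:law}, the component of
$\mathcal P(\{\sigma,\psi\})$ with $m+1$ colored letters is
\[
G=\mu_0(\alpha f)-[\alpha f,S]-[f,\ad_x^M\alpha(e+f)]
+X_0^M[\alpha,Y]f .
\]
Its polynomials have the form
\begin{equation}
G_c=\sum_{i=1}^{m+1}(x_{i-1}-x_i)^Mp_i+(x_0-x_m)^Mp'
+(x_1-x_{m+1})^Mp''+P_c^Mp''',
\label{eq:powers}
\end{equation}
where $p_i,p',p'',p'''$ do not depend on $M$.

We claim that for some $c$ there is a nonzero term $\ell^Mp$ in
\eqref{eq:powers} whose linear form $\ell$ involves $x_0$ and is not
a multiple of any of the other forms.  If $\alpha(e+f)\ne0$, choose
$c'$ with $\alpha(e+f)_{c'}\ne0$ and put $c=c'f$.  Then
$p'=\alpha(e+f)_{c'}$.  The word $c'$ contains $f$, so $x_0-x_m$ is
not a multiple of $P_c$.  We take $\ell=x_0-x_m$.

If $\alpha(e+f)=0$, then $\alpha f\ne0$.  Suppose that $\alpha f$
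does not involve $x$.  By homogeneity it then equals
$\mathcal P(\psi)$.  But $\mathcal P(\psi)$ vanishes under the
substitution $x=-e-f$, which turns $X$ into zero, so this is
impossible.  A Lie polynomial involving $x$ has a word beginning
with $x$.  Hence some $h=(\alpha f)_{c'}$ depends on its first
variable.  For $c=fc'$ we get
\[
p_1=h(x_1,x_2,\dots,x_{m+1})-h(x_0,x_2,\dots,x_{m+1})\ne0,
\]
and $P_c$ does not involve $x_0$.  We take $\ell=x_0-x_1$.  This
proves the claim.

For each of the other linear forms, choose a constant vector field
which kills it and does not kill $\ell$.  A product of $C$ such
fields, with $C$ independent of $M$, kills all other terms of
\eqref{eq:powers}.  For $M\ge C$ it sends $\ell^Mp$ to a nonzero
multiple of $\ell^{M-C}$.  Differentiation does not increase the
degree in $x_0$, so $\deg_{x_0}G_c\ge M-C$.

Let $w$ be the weight of $\psi$.  By Theorem~\ref{thm:complete},
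there is $\varphi\in\g$ such that $\chi=\{\sigma,\psi\}-\varphi$ has
$a(\chi)<\frac34(M+1+w)$.  Since
$\mathcal P(\chi)=\mathcal P(\{\sigma,\psi\})$,
Lemma~\ref{lem:histories} gives $D(\chi)\ge M-C$.  It remains to
take $M$ large.
\end{proof}

\subsection{Counting by tails}

For a graded Lie subalgebra $\mathfrak h\subset\dmr$, put
\[
\gamma(\mathfrak h)=\limsup_n(\dim\mathfrak h_n)^{1/n},\qquad
\Sigma_L(\mathfrak h)=\sum_{n\le L}\rho^{-n}\dim\mathfrak h_n .
\]
For fixed $a,r,b$, the tails in $T_{r,b}$ of homogeneous elements
$\psi\in\mathfrak h$ with $a(\psi)=a$ form, together with zero, a
subspace $T_{a,r,b}$.  One has
$\dim\mathfrak h_n=\sum_{a+r+b=n}\dim T_{a,r,b}$.  For each $r,b$,
choose a basis of $\sum_aT_{a,r,b}$ by adding vectors from
$T_{1,r,b},T_{2,r,b},\dots$ in this order, as many as possible at
each stage.  We obtain elements $\psi_i\in\mathfrak h$ of weights
$n_i$, whose tails $\xi_i$ are linearly independent.  Let $l_i<n_i$
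be the weight of $\xi_i$ in $\mathfrak l$.  By construction,
$\dim\mathfrak h_n$ is at most the number of indices with $n_i\le n$.
Since $(1-\rho^{-1})^{-1}<5$,
\begin{equation}
\Sigma_L(\mathfrak h)\le5\sum_{n_i\le L}\rho^{-n_i}.
\label{eq:selection}
\end{equation}

\begin{prop}
\label{prop:upper}
If $\gamma(\mathfrak h)\le\rho$, then
$\sum_{l\le l_i<2l}\rho^{-n_i}\le1$ for every $l\ge1$.
Consequently, $\Sigma_L(\mathfrak h)=O(\log L)$.
\end{prop}

\begin{proof}
The only term of \eqref{eq:circ} in which both factors contain
$x_0$ is
\[
-h(x_0,\dots,x_r)\,k(x_0,x_{r+1},\dots,x_{r+q}).
\]
Suppose that two elements have positive degrees $a,a'$ in $x_0$,
with leading coefficients $\xi,\xi'$.  Then their bracket has degree
at most $a+a'$, and its coefficient of $x_0^{a+a'}$ is $-[\xi,\xi']$.

The $\xi_i$ with $l\le l_i<2l$ are linearly independent, and their
brackets have weight at least $2l$.  By the Shirshov--Witt theorem
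they freely generate a subalgebra of $\mathfrak l$.  The
corresponding $\psi_i$ then freely generate a subalgebra of
$\mathfrak h$.  Indeed, in a relation among them, the terms with the
largest sum of the $a(\psi_i)$, and then the least total depth of
the tails, would give a relation among the $\xi_i$.

The enveloping algebra of this subalgebra has Hilbert series
$(1-\sum t^{n_i})^{-1}$.  If $\gamma(\mathfrak h)\le\rho$, this
series converges for $|t|<\rho^{-1}$, which gives the first
assertion.  The second follows from \eqref{eq:selection} by taking
$l=1,2,4,\dots$.
\end{proof}

\begin{prop}
\label{prop:lower}
Suppose that a homogeneous $\chi\in\dmr$ has $D(\chi)>a(\chi)$.
Then there is $\kappa>0$ with $\Sigma_L(\dmr)\ge\kappa(\log L)^2$
for all large $L$.
\end{prop}

\begin{proof}
Put $D=D(\chi)$, and let $r$ be the least depth with
$D(\chi^{(r)})=D$.  Let $h_\varepsilon$ be the coefficient of $s^D$
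in $\chi^{(r)}(\mathbf x+s\varepsilon)$.  As before, the set of
active patterns is stable under rotation by Lemma~\ref{lem:leading}.

Every active pattern has at least two cyclic blocks of zeros.
Otherwise some pattern $(1,\dots,1,0,\dots,0)$ would be active.
This pattern shifts exactly one of the variables $u_i=x_{i-1}-x_i$.
Since $\chi$ is a Lie polynomial in the elements $\ad_x^ky$, the
polynomial $\chi^{(r)}$ is alternal in $u_1,\dots,u_r$.  It is
therefore a combination of its own permutations with $u_i$ in the
first place.  This gives
$\deg_{u_i}\chi^{(r)}\le\deg_{u_1}\chi^{(r)}\le a(\chi)<D$, a
contradiction.

Let $m$ be the least number of ones in an active pattern.  Consider
the patterns with $m$ ones which begin with $1$.  Encode a monomial
of $h_\varepsilon$ by a word, writing $z_b$ for $x_i^b$ if
$\varepsilon_i=0$, and a new letter $w_b$ if $\varepsilon_i=1$.  The
words have the form $w_{b_1}U_1\cdots w_{b_m}U_m$, where the $U_j$
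are words in the $z_b$.  Summing over these patterns gives a nonzero
vector $v$ in a direct sum of copies of $U(\mathfrak l)^{\otimes m}$.
We let $\mathfrak l$ act by the adjoint action on each factor.  In
every word of $v$, at least two of the $U_j$ are nonempty.  By the
Poincar\'e--Birkhoff--Witt theorem, some $\mathfrak l$-equivariant
map sends $v$ to a nonzero homogeneous vector
$v'\in\mathfrak l^{\otimes d}$ with $d\ge2$.  Let $w$ be its weight.

Let $\varphi\in\g$ be homogeneous, with $a(\varphi)=a$ and with tail
$\xi$ of depth $q$.  By Theorem~\ref{thm:degree}, $D(\varphi)=a$,
and $q$ is the least depth in which this value is attained.  By
\eqref{eq:circ}, $D(\{\varphi,\chi\})\le D+a$, and this value is not
attained in depths less than $r+q$.  In depth $r+q$, a term
contributes to the coefficient of $s^{D+a}$ only if both of its
factors carry active patterns.  Its pattern then has at least $m$
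ones.  It has exactly $m$ only if the shared variable is the only
shifted variable of $\varphi^{(q)}$.

For patterns beginning with $1$, these terms insert $\xi$ at the
right end of some $U_j$ with sign $+$, or at its left end with sign
$-$.  Here we use the cyclic invariance of Lemma~\ref{lem:leading}
for $\varphi$.  So the vector attached to $\{\varphi,\chi\}$ in
degree $D+a$ and depth $r+q$ is $-\xi v$.  The same calculation
applies to a second bracket.

Now take the elements $\psi_i$ for $\mathfrak h=\g$.  We claim that
the elements
\begin{equation}
\{\psi_i,\{\psi_j,\chi\}\},\qquad l_j>w,\quad l_i>l_j+w,
\label{eq:family}
\end{equation}
are linearly independent.  In a relation among them, keep the terms
with the largest $a(\psi_i)+a(\psi_j)$, and then the least total
depth of the tails.  This gives $\sum c_{ij}\xi_i\xi_jv'=0$ with
some $c_{ij}\ne0$.  Project to the tensors whose second factor has
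weight greater than $w$ and whose first factor has greater weight
than the second.  The result is
\begin{equation}
\sum c_{ij}\,(\ad\xi_i\otimes\ad\xi_j\otimes1)\,v'=0 .
\label{eq:tensor}
\end{equation}

Order words by weight and then lexicographically, and order tuples
of words lexicographically.  Let $(p,p')$ be the largest pair in
$\sum c_{ij}\xi_i\otimes\xi_j$, and let $(v_1,\dots,v_d)$ be the
largest tuple in $v'$.  Each of these words is the largest word of a
Lie element.  It is thus a Lyndon word for the opposite order, and
is not a proper power.  Since $p,p'$ have greater weight than
$v_1,v_2$, we have $pv_1\ne v_1p$ and $p'v_2\ne v_2p'$.  The word
$\max(pv_1,v_1p)$ is strictly increasing in both $p$ and $v_1$.
Hence the tuple
\[
\bigl(\max(pv_1,v_1p),\ \max(p'v_2,v_2p'),\ v_3,\dots,v_d\bigr)
\]
arises exactly once in \eqref{eq:tensor}.  This contradiction
proves the claim.

Put $S_L=\sum_{n_i\le L}\rho^{-n_i}$.  By (b) and
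\eqref{eq:selection}, $S_L\ge\frac16\log L$ for large $L$.  By
Proposition~\ref{prop:upper} for $\g$, the indices with a given
$l_i$ contribute at most $1$ to $S_L$.  The sum of $\rho^{-n_i-n_j}$
over the pairs in \eqref{eq:family} with $n_i,n_j\le L$ is therefore
$\frac12S_L^2-O(S_L)$.  If $\chi$ has weight $n$, we obtain
\[
\Sigma_{2L+n}(\dmr)\ge\rho^{-n}\bigl(\tfrac12S_L^2-O(S_L)\bigr),
\]
which proves the proposition.
\end{proof}

\subsection{The criterion}

\begin{theorem}[Growth criterion]
\label{thm:gap}
The following statements are equivalent.
\begin{enumerate}
\item The regularized double shuffle relations imply all motivic
relations among multiple zeta values; that is, $\dmr=\g$.
\item One has $\limsup_n(\dim\dmr_n)^{1/n}\le\rho$.
\item Every homogeneous $\psi\in\dmr$ satisfies $D(\psi)=a(\psi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (b), (1) implies (2).  Under (2), Proposition~\ref{prop:upper}
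gives $\Sigma_L(\dmr)=O(\log L)$, so Proposition~\ref{prop:lower}
gives (3).  Under (3), Proposition~\ref{prop:witness} gives
$\dmr=\grt$, and (e) gives (1).
\end{proof}

The dual of $\dmr_n$ is a quotient of the space of formal multiple
zeta values of weight $n$.  A bound $(\rho+o(1))^n$ for the dimension
of that space therefore implies all three statements.

\end{document}
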